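\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{Positive product formulas for renormalized Heckman-Opdam
hypergeometric functions of arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every root system and every non-negative multiplicity, the Heckman-Opdam hypergeometric functions satisfy a product formula with probability measures, once they are multiplied by a suitable entire function of the spectral parameter. This gives a commutative, associative and positivity-preserving convolution on the Weyl chamber, with the usual weight as Haar measure. The proof rests on two further results. The generalized translations obey the Horn inequalities of the associated compact Lie group, whatever the multiplicity. At large times, the heat-smoothed kernel of the product formula is comparable to an explicit integral over three adjoint orbits.
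\end{abstract}

\section{Introduction}

The hypergeometric functions $F_\lambda$ of Heckman and Opdam deform the spherical functions of non-compact Riemannian symmetric spaces, the root multiplicities being replaced by free parameters $k\geq 0$; see \cite{HS}, \cite{O1}, \cite{O2}. The Paley-Wiener and Plancherel theorems survive this deformation. So does the positivity in Harish-Chandra's integral formula, as McSwiggen and Sahi \cite{MS} have recently shown. The product formula is much less understood. On a symmetric space, $F_\lambda(x)F_\lambda(y)$ is the integral of $F_\lambda$ against a probability measure independent of $\lambda$. Flensted-Jensen and Koornwinder \cite{FK} extended this to all multiplicities in rank one. In higher rank, R\"osler \cite{R} obtained it for three one-parameter families of type $BC$ by analytic continuation from Grassmann manifolds. She also pointed out the general problem: to find a positive product formula, and a positivity-preserving convolution suitable for an $L^p$-theory, for arbitrary root systems and multiplicities. The subsequent results of \cite{RR} and \cite{V} again concern families of type $BC$ passing through geometric cases. A positivity theorem under additional conditions on the root system and multiplicity is stated in \cite{T}; we do not use it. For the corresponding conjecture on Bessel functions see \cite{RV}.

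In the present paper we solve this problem up to the normalization of $F_\lambda$. \emph{For every root system and every $k\geq0$ there is an entire function $m(\lambda)$, positive for real and for imaginary $\lambda$, such that $\psi_\lambda=m(\lambda)F_\lambda$ satisfies}
\begin{equation}\label{intro}
\psi_\lambda(x)\psi_\lambda(y)=\int_C\psi_\lambda\, d(\delta_x\circ\delta_y)
\end{equation}
\emph{for all complex $\lambda$ and all $x,y$ in the closed Weyl chamber $C$, with probability measures $\delta_x\circ\delta_y$ independent of $\lambda$.} The convolution $\circ$ is commutative and associative, and it satisfies Young's inequality with constant one. Equivalently, let $\delta_x*\delta_y$ be the distribution which represents $F_\lambda(x)F_\lambda(y)$. Then there is a single probability measure $\sigma$, with all exponential moments, such that $\delta_x*\delta_y*\sigma\geq0$ for all $x$ and $y$. We do not prove that one can take $m=1$. Accordingly, $\circ$ has no neutral element and $\delta_x\circ\delta_y$ is not compactly supported, so that we do not obtain a hypergroup in the strict sense.

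The difficulty lies in the uniformity in $x$ and $y$. The tails of $\sigma$ are too light to hide errors of exponential size, so an exact cancellation is needed. It is supplied by a support theorem: $\delta_x*\delta_y$ is carried by the Horn polytope, that is, by the dominant representatives of the sum of the adjoint orbits through $x$ and $y$. For geometric multiplicities this follows from the work of Kapovich, Leeb and Millson \cite{KLM}. For general multiplicities, the closest result known to us is the theorem of Amri, Anker and Sifi \cite{AAS} in the rational setting, which gives the inequalities expressed by the dominance order. Our proof uses the residues of Jeffrey and Kirwan \cite{JK}, \cite{BV}, and contour shifts in the spirit of \cite{HO}. We then compare triple products of hypergeometric functions with those of the complex case. The comparison is direct near the Horn cone. The support theorem and the Phragm\'en-Lindel\"of principle carry it far beyond.

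Section \ref{HO} collects the background and proves a polynomial bound for the Harish-Chandra coefficients. Section \ref{orbits} concerns sums of adjoint orbits. The support theorem is proved in Section \ref{support} and the comparison theorem in Section \ref{comparison}. Section \ref{convolution} contains the product formula and the convolution structure.

\section{Hypergeometric functions and their Harish-Chandra series}\label{HO}

We use the conventions of \cite{R}. Let $R$ be a crystallographic, possibly non-reduced root system spanning a Euclidean space $\fa$ of dimension $n$. Let $R_+$ be a positive subsystem, $W$ the Weyl group, $C$ the closed chamber and $C^\circ$ its interior. We write $R^0$ for the set of indivisible roots, $R^0_+=R^0\cap R_+$ and $\lambda_\alpha=\ip\lambda{\alpha^\vee}$. For $x\in C$, let $\bar x\in C$ be the conjugate of $-x$. We fix a multiplicity $k\geq0$, with $k_{2\alpha}=0$ if $2\alpha\notin R$, and assume
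\begin{equation}\label{assumption}
k_\alpha+k_{2\alpha}>0\qquad(\alpha\in R^0).
\end{equation}
This assumption is removed in Remark \ref{degenerate}. The letters $M,N$ denote constants which may change from line to line, and $\const$ denotes a positive constant.

Put $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$. The Cherednik operators
\[
T_\eta=\partial_\eta+\sum_{\alpha\in R_+}k_\alpha\ip\alpha\eta\frac{1-\sigma_\alpha}{1-e^{-\alpha}}-\ip\rho\eta\qquad(\eta\in\fa)
\]
commute. The function $F_\lambda$ is the $W$-invariant analytic solution of $p(T)F=p(\lambda)F$, $p\in S(\fa_{\mathbb C})^W$, with $F_\lambda(0)=1$. It is entire and $W$-invariant in $\lambda$. Moreover $F_\rho=1$, $F_{-\lambda}(x)=F_\lambda(\bar x)$, and $F_\lambda>0$ for real $\lambda$ (\cite{S}). By \cite{O1}, Proposition 6.1, there is $0<\eta_0\leq\frac12$ such that $F_\lambda$ is holomorphic for $|\Im x|\leq\eta_0$, with
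\begin{equation}\label{Fbound}
|F_\lambda(x)|\leq Me^{|\Re\lambda||\Re x|+|\Im\lambda||\Im x|}.
\end{equation}

The $c$-function is $c(\lambda)=\const\prod_{\alpha\in R^0_+}c_\alpha(\lambda_\alpha)$, where
\[
c_\alpha(z)=\frac{\Gamma(z)}{\Gamma(z+k_\alpha)}\cdot\frac{\Gamma(\frac12(z+k_\alpha))}{\Gamma(\frac12(z+k_\alpha)+k_{2\alpha})}.
\]
The poles of $c_\alpha$ are simple and lie in $-\mathbb N_0$, and its zeros are negative. Put
\[
\varpi(\lambda)=\prod_{\alpha\in R^0_+}\lambda_\alpha,\qquad b_\alpha(z)=zc_\alpha(z),\qquad b(\lambda)=\varpi(\lambda)c(\lambda).
\]
By \eqref{assumption}, $b_\alpha>0$ on $[0,\infty)$. We fix $0<\delta<\frac12$ so small that on the tube $|\Re\lambda|\leq\delta$ we have $|\Re\lambda_\alpha|\leq\frac12$, and $b^{\pm1}$ are holomorphic and of polynomial growth.

Let $d\omega=\prod_{\alpha\in R}|e^{\alpha/2}-e^{-\alpha/2}|^{k_\alpha}dx$. The transform $\mathcal Ff(\lambda)=\int_CfF_{-\lambda}\,d\omega$ maps $C_c^\infty(\fa)^W$ bijectively onto the $W$-invariant Paley-Wiener functions, and
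\begin{equation}\label{inversion}
f(x)=\int_{i\fa}\mathcal Ff(\lambda)F_\lambda(x)\,d\nu(\lambda),\qquad d\nu(\lambda)=\const\,\frac{d\lambda}{c(\lambda)c(-\lambda)};
\end{equation}
see \cite{O1}, Theorems 8.6 and 9.13. For $\Re x\in C^\circ$, $|\Im x|\leq\eta_0$ and generic $\lambda$,
\begin{equation}\label{HC}
F_\lambda(x)=\sum_{w\in W}c(w\lambda)\Phi_{w\lambda}(x),\qquad
\Phi_\lambda(x)=\sum_{\kappa\in Q_+}\Gamma_\kappa(\lambda)e^{\ip{\lambda-\rho-\kappa}x}.
\end{equation}
Here $Q_+=\mathbb N_0R_+$, $\Gamma_0=1$, and
\begin{equation}\label{recursion}
\ip\kappa{\kappa-2\lambda}\Gamma_\kappa=2\sum_{\alpha\in R_+}k_\alpha\sum_{j\geq1}\ip{\kappa-j\alpha+\rho-\lambda}\alpha\Gamma_{\kappa-j\alpha}.
\end{equation}
The only singularities of $\Gamma_\kappa$ and $\Phi_\lambda$ are simple poles along hyperplanes $\lambda_\alpha=j$ with $\alpha\in R^0_+$ and $j\in\mathbb N$; see \cite{HS}, Part I, Section 4.2.

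\begin{lemma}\label{coeff}
For $\epsilon>0$ there are $M,N$ such that $|\Gamma_\kappa(\lambda)|\leq M(1+|\kappa|)^N$ for all $\kappa\in Q_+$ and all $\lambda\in\fa_{\mathbb C}$ with $\operatorname{dist}(\lambda_\alpha,\mathbb N)\geq\epsilon$ for $\alpha\in R^0_+$.
\end{lemma}

\begin{proof}
We pass to the first order system, as in \cite{O1}. For a function $G$ on the regular set, put $G_w(x)=G(wx)$, $x\in C^\circ$. Then
\[
(T_{w\eta}G)_w=(\partial_\eta+\ip\rho\eta)G_w-\!\!\sum_{\beta\in R_+\cap w^{-1}R_+}\!\!k_\beta\ip\beta\eta G_{w\sigma_\beta}
+\sum_{\beta\in R_+}k_\beta\ip\beta\eta\frac{G_w-G_{w\sigma_\beta}}{e^\beta-1}.
\]
In the first sum, $w\sigma_\beta$ is longer than $w$. Hence the $T_\eta$ act triangularly on families of formal series $G_w=\sum_\kappa Y_\kappa(w)e^{\lambda-\rho-\kappa}$, with diagonal entries $\ip{w(\lambda-\kappa)}\eta$. For generic $\lambda$ there is thus a solution of $T_\eta G=\ip\lambda\eta G$, $\eta\in\fa$, with $Y_0(w)=\delta_{w,1}$. Its symmetrization solves the hypergeometric system, so $\Gamma_\kappa(\lambda)=\sum_wY_\kappa(w)$.

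Choose $\eta$ with $\ip\alpha\eta=1$ for all simple $\alpha$, and put $\zeta_w=\ip\lambda{\eta-w\eta}$. For $\ip\kappa\eta=h\geq1$ we get
\[
(\zeta_w-h)Y_\kappa(w)-(BY_\kappa)(w)=\sum_{\beta\in R_+}k_\beta\ip\beta\eta\sum_{j\geq1}\bigl(Y_{\kappa-j\beta}(w\sigma_\beta)-Y_{\kappa-j\beta}(w)\bigr),
\]
with a fixed strictly triangular matrix $B$. Suppose that all $\zeta_w$ have distance at least $\epsilon'$ from $\mathbb N$. Then the sums $A_h=\sum_{\ip\kappa\eta\leq h}\|Y_\kappa\|$ satisfy
\[
A_h\leq A_{h-1}\Bigl(1+M\sum_{w}\frac1{1+|h-\zeta_w|}\Bigr).
\]
Therefore $A_h\leq M(1+h)^N$, with constants depending only on $\epsilon'$.

Now let $\lambda$ be as in the lemma. Then $z\mapsto\Gamma_\kappa(\lambda+z\eta)$ is holomorphic in a disc about $0$ whose radius depends only on $\epsilon$. Since $\ip\eta{\eta-w\eta}>0$ for $w\neq1$, this disc contains a bounded number of points at which some $\zeta_w$ lies in $\mathbb N$. So there is a concentric circle on which the above condition holds with $\epsilon'=\epsilon'(\epsilon)$. The maximum principle finishes the proof.
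\end{proof}

\section{Sums of adjoint orbits}\label{orbits}

Let $U$ be a compact connected semisimple Lie group with root system $R^0$. We regard $\fa$ as a Cartan subalgebra of its Lie algebra $\fu=\fa\oplus\bigoplus_{\alpha\in R^0_+}\fu_\alpha$, extend the inner product invariantly, and put $d=\dim\fu$. For $X=(x_1,x_2,x_3)\in\fa^3$ and $u\in U^3$ let
\[
\|X\|=\sum_i|x_i|,\qquad S=S(u,X)=\sum_iu_i.x_i,\qquad D(X)=\min_{u}|S(u,X)|.
\]
Clearly $|D(X)-D(X')|\leq\|X-X'\|$. Let $S^+\in C$ be the conjugate of $S$. For fixed $X$, the values of $S^+$ form a convex polytope \cite{Ki}; we denote its point of minimal norm by $\beta(X)$. The \emph{Horn cone} $\{X\in C^3:D(X)=0\}$ is a closed convex cone; see \cite{BS}.

Harish-Chandra's formula states that
\begin{equation}\label{chi}
\chi_\lambda(x):=\frac1{\varpi(\lambda)}\sum_{w\in W}\det(w)e^{\ip{w\lambda}x}=\const\,\varpi(x)\int_Ue^{\ip\lambda{u.x}}du.
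\end{equation}
Together with Weyl's integration formula it gives, for $\Re t>0$ and $X\in\fa^3_{\mathbb C}$,
\begin{align}
V_t(X)&:=\int_{i\fa}e^{t\ip\lambda\lambda}\prod_{i=1}^3\chi_\lambda(x_i)\,|\varpi(\lambda)|^2d\lambda\notag\\
&\phantom{:}=\const\;t^{-d/2}\prod_{i=1}^3\varpi(x_i)\int_{U^3}e^{-\ip SS/4t}\,du.\label{V}
\end{align}

\begin{lemma}\label{geometry}
Let $X\in C^3$, $D=D(X)$ and $\Delta=|S|^2-D^2$.
\begin{enumerate}
\item[\rm(1)] $|S^+-\beta(X)|^2\leq\Delta$.
\item[\rm(2)] If $a=\ip\alpha{x_i}/|\alpha|>0$, then the component of $u_i^{-1}.S$ in $\fu_\alpha$ has squared norm at most $\Delta(1+|S|/a)+\Delta^2/4a^2$.
\item[\rm(3)] Let $v_X(r)$ be the Haar measure of $\{u:|S|\leq D+r\}$. Then $v_X(\theta r)\leq\theta^Nv_X(r)$ for $r>0$ and $\theta\geq1$, where $N=3|R^0_+|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the convexity of the polytope.

(2) For a unit vector $e\in\fu_\alpha$, the orbit of $x_i$ contains the circle
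\[
x_i+a\sin\gamma\cdot e-a(1-\cos\gamma)\,\alpha/|\alpha|,\qquad\gamma\in\mathbb R.
\]
Replacing $x_i$ by these points cannot make $|S|$ smaller than $D$. Hence
\[
0\leq\Delta+2a\ip{u_i^{-1}.S}e\sin\gamma+2a(a+|S|)(1-\cos\gamma).
\]
Minimizing over $\gamma$ gives the claim.

(3) This is Okounkov's convexity argument \cite{Ok}. Suppose first that the $x_i$ are dominant weights. By \cite{BZ}, tensor product multiplicities and dimensions of irreducible representations count the lattice points of rational polytopes in $\mathbb R^{|R^0_+|}$, whose inequalities are jointly linear in the point and the highest weights. Consequently there are a rational polytope $P\subset\mathbb R^N$ and an affine map $p:P\to C$ with the following property. The $\zeta$-isotypic part of the tensor product with highest weights $jx_1,jx_2,jx_3$ has dimension $\#\{z\in P\cap j^{-1}\mathbb Z^N:p(z)=\zeta/j\}$. After normalization, the resulting distribution of $\zeta/j$ converges to that of $S^+$ as $j\to\infty$; see \cite{H}. So $S^+$ is distributed as the image under $p$ of the uniform measure on $P$. The homothety of ratio $1/\theta$ about a point of $P$ with $|p|=D$ maps $\{|p|\leq D+\theta r\}$ into $\{|p|\leq D+r\}$. This proves (3) for weights, and by scaling for rational $X$. In general, take $X'$ rational with $\|X-X'\|\leq\epsilon$. Then
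\[
v_X(\theta r)\leq v_{X'}(\theta r+2\epsilon)\leq\theta^Nv_{X'}(r+2\epsilon)\leq\theta^Nv_X(r+4\epsilon),
\]
and we let $\epsilon\to0$.
\end{proof}

\section{The support of the generalized translations}\label{support}

For a Schwartz function $\varphi$ on $\fa$, put $\widehat\varphi(\lambda)=\int_\fa\varphi(z)e^{\ip\lambda z}dz$. For $X\in\fa^3$,
\[
\mathcal T_X(\varphi)=\int_{i\fa}\widehat\varphi(\lambda)F_\lambda(x_1)F_\lambda(x_2)F_\lambda(x_3)\,d\nu(\lambda)
\]
defines a $W$-invariant tempered distribution on $\fa$.

\begin{theorem}\label{Horn}
The distribution $\mathcal T_X$ vanishes on the open ball $\{|z|<D(X)\}$.
\end{theorem}

The proof needs some residue calculus. Let $\mathcal A$ be the arrangement of the hyperplanes $\lambda_\alpha=s$ in $\fa_{\mathbb C}$, with $\alpha\in R^0$ and $s\in\{0,k_\alpha,k_\alpha+2k_{2\alpha}\}+\mathbb Z$. Fix $\xi\in\fa$ off $\mathcal A$ and close to $0$. We write each $H\in\mathcal A$ as the zero set of an affine function $\ell_H$ whose gradient $n_H$ is a real unit vector, with $\ell_H(\xi)>0$.

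Let $E\subseteq\fa$ be a subspace spanned by roots. A \emph{wall} of $E$ is a hyperplane of $E$ spanned by roots, and $\mu\in E$ is \emph{generic} if it lies on no wall. For $p\in\fa_{\mathbb C}$, the pair $(E,p)$ is \emph{admissible} if $n_H\in E$ for all $H\ni p$. In this situation let $G$ be a meromorphic germ at $p$ with poles in $\mathcal A$, and let $\mu\in E$ be generic. The Jeffrey-Kirwan residue $J^E_{p,\mu}(G)$ is linear in $G$, and it depends only on the homogeneous component of degree $-\dim E$ of the restriction of $G$ to $p+E_{\mathbb C}$. This component is a combination of two kinds of fractions. There are \emph{degenerate} ones, for which the gradients of the factors in the denominator do not span $E$, and \emph{simple} ones $1/(\ell_1\cdots\ell_r)$, for which the gradients $n_1,\dots,n_r$ form a basis of $E$. The residue vanishes on degenerate fractions, and
\[
J^E_{p,\mu}\Bigl(\frac1{\ell_1\cdots\ell_r}\Bigr)=
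\begin{cases}|\det(n_1,\dots,n_r)|^{-1}&\text{if }\mu\in\sum_j\mathbb R_+n_j,\\0&\text{otherwise.}\end{cases}
\]
This is well defined; see \cite{JK} and \cite{BV}, Sections 2 and 5. The residue is locally constant in $\mu$. It vanishes unless $\mu$ lies in the cone spanned by the $n_H$ for which $H$ is actually a pole of $G$. The following two properties are essentially known, and we include proofs in the form we need.

\begin{lemma}\label{residues}
{\rm(1)} Let $E'$ be a wall of $E$ with unit normal $e\in E$, and let $\mu\in E'$ lie on no other wall. Then for small $\epsilon>0$,
\[
J^E_{p,\mu+\epsilon e}(G)-J^E_{p,\mu-\epsilon e}(G)=\operatorname{Res}_{\zeta=0}J^{E'}_{p+\zeta e,\mu}(G).
\]
{\rm(2)} Let $\mu\in\fa$ be generic. Let $G$ be meromorphic on $\fa_{\mathbb C}$ with poles in $\mathcal A$, and assume that for each $\epsilon>0$,
\[
|G(\lambda)|\leq M_\epsilon(1+|\lambda|)^{-n-1}e^{\Re\ip\lambda\mu}\qquad\text{if }\operatorname{dist}(\lambda,\mathcal A)\geq\epsilon.
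\]
Then $(2\pi)^{-n}\int_\fa G(\xi+i\eta)\,d\eta=\sum_pJ^\fa_{p,\mu}(G)$. The sum runs over the vertices of $\mathcal A$ and converges absolutely.
\end{lemma}

\begin{proof}
(1) The pair $(E',p+\zeta e)$ is admissible for small $\zeta\neq0$. By homogeneity, the right side depends only on the component of degree $-\dim E$. It vanishes on a degenerate fraction: either the gradients lying in $E'$ do not span $E'$, or there are no others and there is no pole at $\zeta=0$. On a simple fraction both sides vanish unless all gradients but one, say $n_r$, lie in $E'$. In that case both sides equal $\ip{n_r}e^{-1}J^{E'}_{p,\mu}(1/(\ell_1\cdots\ell_{r-1}))$.

(2) The arrangement is invariant under the weight lattice of $R^0$. Choose a weight $\gamma$ with $\ip\gamma\mu<0$, and move $\xi$ slightly so that $\xi+\mathbb R_+\gamma$ meets no intersection of codimension two. Shift the contour to $\xi+j\gamma+i\fa$ and let $j\to\infty$. The integral becomes a sum of integrals of the residues of $G$ along the hyperplanes crossed. Each of these hyperplanes carries a periodic arrangement, and the residue obeys an estimate of the same form. Since $\mu$ is generic, $\ip\cdot\mu$ is non-constant on every intersection of positive dimension. So the procedure can be repeated. After $n$ steps we obtain $\sum_pL_p(G)$, where $L_p$ is a combination of iterated residues at the vertex $p$ which does not depend on $G$. Each flag of intersections occurs at most once, and only vertices with $\ip p\mu\leq M$ occur. By periodicity the terms are $O((1+|p|)^{-n-1})$, so the sum converges absolutely.

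Iterated residues vanish on homogeneous components of degree $\neq-n$. They also vanish on degenerate fractions, because these are derivatives. Thus it suffices to compare $L_p$ and $J^\fa_{p,\mu}$ on a simple fraction at $p$. Write $\mu=\sum\mu_jn_j$ and take $G=e^{\ip{\lambda-p}\mu}(\ell_1\cdots\ell_n)^{-n-1}$. Only the vertex $p$ contributes. There the component of degree $-n$ is $\prod_j\mu_j^n/(n!\,\ell_j)$ modulo degenerate fractions. The integral factorizes and equals $|\det(n_1,\dots,n_n)|^{-1}\prod_j\max(\mu_j,0)^n/n!$. Hence $L_p=J^\fa_{p,\mu}$.
\end{proof}

Now fix $q>3$, $x_1,x_2,x_3\in C^\circ$ and $x_4,\dots,x_q\in\fa$. For $w\in W$ put
\[
f_{i,w}(\lambda)=c(w^{-1}\lambda)\Phi_{w^{-1}\lambda}(x_i)\quad(i\leq3),\qquad
f_{i,w}(\lambda)=\frac{e^{\ip\lambda{wx_i}}}{\varpi(w^{-1}\lambda)}\quad(i>3).
\]
The sum $\sum_wf_{i,w}$ equals $F_\lambda(x_i)$ for $i\leq3$ and $\chi_\lambda(x_i)$ for $i>3$. For $w\in W^q$ let
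\[
G_w(\lambda)=\frac{1}{c(\lambda)c(-\lambda)}\prod_{i=1}^qf_{i,w_i}(\lambda).
\]
If $E$ is spanned by roots, let $W_E$ be the Weyl group of $R^0\cap E$. Let $U_E\subseteq U$ be the corresponding semisimple subgroup, and let $D_E$ be its function $D$ on $E^3$.

We observe that for admissible $(E,p)$ and $w\in W$,
\begin{equation}\label{partial}
\sum_{v\in W_E}f_{i,vw}\quad\text{is holomorphic at }p.
\end{equation}
It suffices to see that $f_{i,w}+f_{i,\sigma_\alpha w}$ has no pole along a hyperplane $H=\{\lambda_\alpha=s\}$. This is clear for $i>3$. For $i\leq3$ the poles are simple, and the sum over all $w$ is entire. As a function of $x_i$, the residue of $f_{i,w}$ at $\lambda\in H$ is a series with exponents in $w^{-1}\lambda-\rho-Q_+$. For $\lambda$ in general position on $H$, the exponents belonging to $w$ and $w'$ are incongruent modulo the root lattice unless $w'\in\{w,\sigma_\alpha w\}$. So the residues cancel within each such pair.

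\begin{proposition}\label{local}
Let $(E,p)$ be admissible and $w\in W^q$. For $i\leq3$ let $C_i\subseteq E$ be the open chamber of $W_E$ containing the projection of $w_ix_i$. Put
\[
\Omega=\Bigl\{y\in C_1\times C_2\times C_3\times E^{q-3}:\ D_E(y_1,y_2,y_3)>\sum_{i>3}|y_i|\Bigr\}.
\]
If $y\in\Omega$ and all the vectors $\mu_v(y)=\sum_iv_iy_i$, $v\in W_E^q$, are generic, then
\[
\Sigma(y):=\sum_{v\in W_E^q}J^E_{p,\mu_v(y)}(G_{vw})=0.
\]
\end{proposition}

\begin{proof}
We use induction on $\dim E$. For $E=0$ the set $\Omega$ is empty.

We first show that $\Sigma$ takes a single value on each connected component of $\Omega$. Follow a path in general position, so that no $\mu_v$ ever lies on two walls. Suppose that $\mu_v$ crosses a wall $E'$ with unit normal $e$. Then all $\mu_{v'v}$ with $v'\in W_{E'}^q$ cross $E'$ at the same moment and in the same direction. At this moment write $v_iy_i=y_i'+a_ie$ with $y_i'\in E'$, so that $\sum_{i=1}^qa_i=0$. By Lemma \ref{residues}(1), these terms contribute to the jump of $\Sigma$ the amount
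\begin{equation}\label{jump}
\pm\operatorname{Res}_{\zeta=0}\sum_{v'\in W^q_{E'}}J^{E'}_{p+\zeta e,\,\mu_{v'}(y')}(G_{v'vw}).
\end{equation}
For $i\leq3$, the point $y_i'$ and the projection of $v_iw_ix_i$ lie in the same open chamber of $W_{E'}$. Moreover $D_{E'}(y_1',y_2',y_3')>\sum_{i>3}|y_i'|$. Otherwise, as $U_{E'}$ fixes $e$, Minkowski's inequality would give
\begin{align*}
D_E(y_1,y_2,y_3)^2&\leq D_{E'}(y_1',y_2',y_3')^2+(a_1+a_2+a_3)^2\\
&\leq\Bigl(\sum_{i>3}|y_i'|\Bigr)^2+\Bigl(\sum_{i>3}|a_i|\Bigr)^2\leq\Bigl(\sum_{i>3}|y_i|\Bigr)^2,
\end{align*}
contrary to $y\in\Omega$. So the sum in \eqref{jump} vanishes for all small $\zeta\neq0$, by induction. The total jump is a sum of such contributions and is therefore zero.

It remains to find a zero of $\Sigma$ in each component. Within $\Omega$ we can shrink $y_4,\dots,y_q$ to $0$. The Horn cone of $U_E$ in $\overline C_1\times\overline C_2\times\overline C_3$ is closed and convex. So there is a linear form $h_1(y_1)+h_2(y_2)+h_3(y_3)$ which is positive at our point and non-positive on this cone. By symmetry we may assume $h_1(y_1)>0$, and after a small perturbation that $y_1$ is generic. Then $(Ty_1,y_2,y_3,0,\dots,0)\in\Omega$ for all $T\geq1$. For large $T$, no wall separates $\mu_v$ from $v_1y_1$. Summing over $v_2,\dots,v_q$ first and using \eqref{partial}, we obtain
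\[
\Sigma=\sum_{v_1\in W_E}J^E_{p,v_1y_1}\Bigl(h(\lambda)\frac{\Phi_{\tilde w^{-1}\lambda}(x_1)}{c(-\tilde w^{-1}\lambda)}\Bigr),\qquad\tilde w=v_1w_1,
\]
with $h$ holomorphic at $p$. The poles of the quotient are hyperplanes $\lambda_\alpha=s$ with $s>0$ and $\alpha\in\tilde wR^0_+$. As $\xi$ is close to $0$, their gradients are $n_H=-\alpha/|\alpha|$. For those through $p$ we have $\alpha\in E$, and $\ip\alpha{v_1y_1}$ has the sign of $\ip\alpha{\tilde wx_1}>0$. So $v_1y_1$ is not in the cone spanned by these gradients, and every term is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Horn}]
We may assume $X\in C^3$. For $q$ large, consider
\[
I(x_1,\dots,x_q)=\int_{i\fa}\prod_{i\leq3}F_\lambda(x_i)\prod_{i>3}\chi_\lambda(x_i)\,d\nu(\lambda).
\]
At distance $\geq\epsilon$ from the root hyperplanes we have $|\varpi(\lambda)|\geq c_\epsilon(1+|\lambda|)$ with $c_\epsilon>0$. By the maximum principle, $\chi_\lambda(x)=O((1+|\lambda|)^{-1})$ for $|\Re\lambda|\leq\delta$, locally uniformly in $x$. So $I$ is continuous, and its contour may be moved to $\xi+i\fa$.

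Suppose that $\sum_{i>3}|x_i|<D(X)$, that $X\in(C^\circ)^3$, and that all $\sum_iw_ix_i$ are generic. Away from $\mathcal A$, the functions $c^{\pm1}$ grow polynomially, of a fixed degree. By Lemma \ref{coeff}, each $G_w$ thus satisfies the hypothesis of Lemma \ref{residues}(2) with $\mu=\sum_iw_ix_i$, provided $q$ is large enough. Hence
\[
I=\const\sum_p\sum_{w\in W^q}J^\fa_{p,\sum w_ix_i}(G_w).
\]
The inner sums vanish by Proposition \ref{local}, applied with $E=\fa$ and $y_i=x_i$. By continuity, $I=0$ whenever $\sum_{i>3}|x_i|<D(X)$.

Now let $\varphi\in C_c^\infty(\fa)^W$ be supported in $\{|z|<D(X)\}$. Then
\[
\widehat\varphi(\lambda)=|W|^{-1}\int_\fa\chi_\lambda(z)\,(\varpi(-\partial)\varphi)(z)\,dz.
\]
We take $x_5,\dots,x_q$ small and regular, integrate $I$ in $x_4$ against $\varpi(-\partial)\varphi$, divide by $\prod_{i>4}\varpi(x_i)$, and let $x_5,\dots,x_q\to0$. By \eqref{chi} and dominated convergence, $\mathcal T_X(\varphi)=0$.
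\end{proof}

For $x,y\in C$, the generalized convolution of $\delta_x$ and $\delta_y$ is the distribution
\[
(\delta_x*\delta_y)(f)=\int_{i\fa}\mathcal Ff(\lambda)F_\lambda(x)F_\lambda(y)\,d\nu(\lambda),\qquad f\in C_c^\infty(\fa)^W.
\]

\begin{corollary}
The support of $\delta_x*\delta_y$ is contained in $(U.x+U.y)\cap\fa$.
\end{corollary}

\begin{proof}
If the support of $f$ avoids this set, then $D(x,y,\bar z)$ is bounded away from $0$ for $z\in C\cap\operatorname{supp}f$. Let $\varphi_\epsilon$ be a radial approximate identity with compact support. Then $(\delta_x*\delta_y)(f)=\lim_{\epsilon\to0}\int_Cf(z)\mathcal T_{(x,y,\bar z)}(\varphi_\epsilon)\,d\omega(z)=0$.
\end{proof}

\section{Comparison with the complex case}\label{comparison}

For $\Re t>0$ we put
\begin{equation}\label{K}
K_t(X)=\int_{i\fa}e^{t\ip\lambda\lambda}\prod_{i=1}^3F_\lambda(x_i)\,d\nu(\lambda)=(4\pi t)^{-n/2}\,\mathcal T_X\bigl(e^{-|z|^2/4t}\bigr).
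\end{equation}
This is real for $t>0$ and $X\in\fa^3$. Up to the factor $e^{-t|\rho|^2}$, the function $z\mapsto K_t(x,y,\bar z)$ is the density of $\delta_x*\delta_y$ convolved with the heat kernel. Fix $x_0\in C^\circ$ and let $X_0=(x_0,x_0,x_0)$. By \eqref{V}, $V_t(X+X_0)>0$ for $X\in C^3$.

\begin{theorem}\label{compare}
For every $A>0$ there is $M_A\geq1$ such that for all $t\geq M_A$ and all $X\in C^3$ with $D(X)\leq At$,
\begin{gather}
M_A^{-1}\leq\frac{e^{\ip\rho{x_1+x_2+x_3}}K_t(X)}{V_t(X+X_0)}\leq M_A,\label{twosided}\\
|K_{t/s}(X)|\leq M_A\,e^{M_As-(s-1)D(X)^2/4t}\,K_t(X)\qquad\text{for all }s\geq1.\label{earlier}
\end{gather}
\end{theorem}

For $x_1=0$, \eqref{twosided} is a heat kernel estimate of the kind proved by Anker and Ji \cite{AJ} on symmetric spaces; see also \cite{S}.

\begin{proof}
It suffices to show that every sequence of pairs $(t,X)$ with $t\to\infty$ and $D(X)\leq At$ has a subsequence on which both estimates hold with a fixed constant. We suppress the index of the sequence and discard finitely many terms when necessary. Limits are taken along the sequence, and constants do not depend on the index unless we say so.

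We may assume that for $i=1,2,3$ there is a set $I_i$ of simple roots such that $\ip\alpha{x_i}$ converges for $\alpha\in I_i$ and tends to $\infty$ for the other simple roots. Then $X=Z+Y^*$, where $Y^*\in C^3$ converges, $z_i\in C$ is orthogonal to $I_i$, and $\ip\alpha{z_i}\to\infty$ for the other simple roots. Let $R_i$ be the set of roots in the span of $I_i$. Let $W_i,\rho_i,\varpi_i,\chi^i,F^i$ be the objects attached to $R_i$. Here $\chi^i_\lambda$ and $F^i_\lambda$ are functions on all of $\fa$, exponential in the directions orthogonal to $R_i$. Put $\varpi^i=\varpi/\varpi_i$. Let $L_i$ be the centralizer of $z_i$ in $U$ and $\mathfrak l_i$ its Lie algebra; they do not depend on the index.

From now on $D=D(Z)$ and $S=S(u,Z)$. We have $r_0:=D+\sqrt t\leq Bt$ with $B=A+2$. We may assume that $-\beta(Z)/2t$ converges to some $\lambda^0\in\fa$, and then $|\lambda^0|\leq B/2$. On $U^3$ consider the non-negative functions
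\[
\tau=\frac{|S|^2-D^2}{4t},\qquad\theta=\frac{r_0(|S|-D)}t.
\]
They satisfy $\tau\leq\theta/2+\theta^2/4$ and $|S|/t\leq B+\theta$. Since $r^2-D^2\geq2r_0(r-D)-t$ for all real $r$, we also have
\begin{equation}\label{tangent}
\frac{r^2-D^2}{4t}\geq\frac\theta2-\frac B2\bigl|r-|S|\bigr|-\frac14.
\end{equation}
Let $\fm$ be the Haar measure of $U^3$, normalized by $\fm\{\theta\leq1\}=1$. By Lemma \ref{geometry}(3),
\begin{equation}\label{doubling}
\fm\{\theta\leq a\}\leq a^N\qquad(a\geq1).
\end{equation}
For $\Re s>0$ we define
\begin{align*}
f(s,Y)&=\mathcal N^{-1}e^{sD^2/4t}\,V_{t/s}(Z+Y),\\
\phi(s,Y)&=\mathcal N^{-1}e^{sD^2/4t}\,e^{\ip\rho{z_1+z_2+z_3}}K_{t/s}(Z+Y).
\end{align*}
The number $\mathcal N>0$ depends on the index and is chosen so that \eqref{V} becomes
\begin{equation}\label{f}
f(s,Y)=s^{d/2}\prod_{i}\frac{\varpi(z_i+y_i)}{\varpi^i(z_i)}\int_{U^3}\exp\Bigl(-\frac s{4t}\bigl(\ip{S+S'}{S+S'}-D^2\bigr)\Bigr)d\fm,
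\end{equation}
with $S'=S(u,Y)$. The function $f$ is entire in $Y$. By \eqref{Fbound}, $\phi$ is holomorphic for $\|\Im Y\|<\eta_0$. It is invariant in $Y$ under $W_1\times W_2\times W_3$.

\medskip\noindent\emph{Step 1: a bound for $f$.} Put $\epsilon=\delta/(4B+4)$ and $\eta=\epsilon\eta_0$. We claim that
\begin{equation}\label{fbound}
|f(s,Y)|\leq M|s|^{d/2}e^{\delta\|Y\|/2}\qquad\text{if }\ \epsilon\leq\Re s\leq2\epsilon,\quad\|\Im Y\|\leq\eta/|s|.
\end{equation}
Let $r=|S+\Re S'|$, so that $\bigl|r-|S|\bigr|\leq\|Y\|$. By \eqref{tangent}, the real part of the exponent in \eqref{f} is at most
\[
-\Re s\,\frac{r^2-D^2}{4t}+\frac{\eta r}{2t}+1\leq-\frac\epsilon4\theta+\epsilon(B+1)\|Y\|+M.
\]
The product in front of the integral is bounded by a fixed polynomial in $\|Y\|$. So \eqref{fbound} follows from \eqref{doubling}.

\medskip\noindent\emph{Step 2: the limit of $f$.} Put $\Lambda_i=-u_i^{-1}.S/2t$. On each set $\{\theta\leq a\}$, the functions $\tau$ and $\Lambda_i$ are bounded. By Lemma \ref{geometry}(1) and (2), the distances of $\Lambda_i$ from $U.\lambda^0$ and from $\mathfrak l_i$ tend to $0$ uniformly on such a set. By \eqref{doubling} we may assume that the images of $\fm$ under $(\theta,\tau,\Lambda_1,\Lambda_2,\Lambda_3)$ converge vaguely. The limit is non-zero, because $\fm\{\theta\leq1\}=1$. It is invariant under $L_1\times L_2\times L_3$, because right translation of $u_i$ by $L_i$ preserves $\fm$ and $S$. Its component $\Lambda_i$ is carried by $\mathfrak l_i\cap U.\lambda^0$, which is the finite union of the $L_i$-orbits through the points of $W\lambda^0$.

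Let $s>0$ be real and $Y\in\fa_{\mathbb C}^3$ bounded. The integrand in \eqref{f} is $O(e^{-s\theta/2})$ and equals $\exp(-s\tau+s\sum_i\ip{\Lambda_i}{y_i}+o(1))$. Also $\varpi(z_i+y_i)/\varpi^i(z_i)\to\varpi_i(y_i)$. With \eqref{chi} for the groups $L_i$ we obtain, locally uniformly in $Y$,
\begin{equation}\label{flimit}
f(s,Y)\to f_\infty(s,Y)=s^{d/2}\sum_{\Lambda\in\mathcal L}p_\Lambda(s)\prod_{i}\chi^i_{s\lambda_i}(y_i)\qquad(s>0).
\end{equation}
Here $\mathcal L$ is a non-empty set of triples $\Lambda=(\lambda_1,\lambda_2,\lambda_3)\in(W\lambda^0)^3$, pairwise inequivalent under $W_1\times W_2\times W_3$. Each $p_\Lambda$ is the Laplace transform of a non-zero positive measure on $[0,\infty)$, convergent for $\Re s>0$. No further subsequences will be taken. Note that the subsequence and the set $\mathcal L$ do not depend on $k$.

\medskip\noindent\emph{Step 3: a bound for $\phi$.} In this step $Y$ ranges over a bounded set. Suppose first that $\ip\alpha{\Re y_i}>0$ for all $i$ and $\alpha\in I_i$. Then $\Re(z_i+y_i)\in C^\circ$. For $\Lambda=(\lambda_1,\lambda_2,\lambda_3)$ in the tube $|\Re\lambda_i|\leq\delta$ put
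\begin{equation}\label{symbol}
g(\Lambda)=\frac{1}{b(\lambda_1)b(-\lambda_1)}\prod_{i}\Bigl(b(\lambda_i)\sum_{\kappa\in Q_+}\Gamma_\kappa(\lambda_i)e^{-\ip\kappa{z_i+y_i}}\Bigr).
\end{equation}
By Lemma \ref{coeff}, $g$ is holomorphic and
\[
|g(\Lambda)|\leq M(1+\|\Lambda\|)^N\prod_i|\varpi_i(\Re y_i)|^{-N}.
\]
Let $P(\Lambda)$ be a sufficiently high power of $1-\sum_i\ip{\lambda_i}{\lambda_i}$. Fourier inversion and a shift of contour give, in the open tube,
\[
g(\Lambda)=P(\Lambda)\int_{\fa^3}h(Y')e^{\sum_i\ip{\lambda_i}{y_i'}}dY',\qquad|h(Y')|\leq Me^{-\delta\|Y'\|}\prod_i|\varpi_i(\Re y_i)|^{-N}.
\]
Let $g(\partial)$ be the operator which maps a function $\psi$ to $\int h(Y')(P(\partial)\psi)(\,\cdot+Y')\,dY'$. It multiplies the exponential with parameter $\Lambda$ by $g(\Lambda)$. Now $b(\lambda)b(-\lambda)$ is $W$-invariant, and it equals $|\varpi(\lambda)c(\lambda)|^2$ on $i\fa$. Applying $g(\partial)$ under the first integral in \eqref{V} and comparing with \eqref{HC}, we therefore get
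\begin{equation}\label{transfer}
\phi(s,Y)=\const\;e^{-\ip\rho{y_1+y_2+y_3}}\bigl(g(\partial)f(s,\cdot)\bigr)(Y).
\end{equation}

Let $\epsilon\leq\Re s\leq2\epsilon$. By \eqref{fbound} and Cauchy's estimates,
\[
|\phi(s,Y)|\leq M|s|^N\prod_i|\varpi_i(\Re y_i)|^{-N}\qquad\text{if }\|\Im Y\|\leq\eta/(2|s|).
\]
By invariance this holds without the sign condition on $Y$. To remove the singular factor, apply the sub-mean value inequality to $\zeta\mapsto\log|\phi(s,Y+\zeta X_0)|$ on the circle $|\zeta|=\eta/(4|s|\|X_0\|)$. For real $a,a'$, the mean of $\log|a+a'\cos\gamma|$ over a period is at least $\log|a'/2|$. Hence
\begin{equation}\label{strip}
|\phi(s,Y)|\leq M|s|^N\qquad\text{if }\ \epsilon\leq\Re s\leq2\epsilon,\quad\|\Im Y\|\leq\eta/(4|s|).
\end{equation}

Now we use the support theorem. Let $Y$ be real and $r=\max(D-\|Y\|-1,0)$. By Theorem \ref{Horn}, the Gaussian in \eqref{K} may be multiplied by a smooth cut-off function supported in $\{|z|\geq r\}$. Since $\mathcal T_{Z+Y}$ is tempered,
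\[
|K_{t/s}(Z+Y)|\leq M'|s|^{N'}e^{-r^2\Re s/4t}\qquad(\Re s\geq\epsilon),
\]
where $M',N'$ may depend on the index. But $(D^2-r^2)/4t\leq M_1$ with $M_1$ independent of the index. Thus $s^{-N}e^{-M_1s}\phi(s,Y)$ grows at most polynomially in the half plane $\Re s\geq\epsilon$, and \eqref{strip} bounds it uniformly on the boundary line. The Phragm\'en-Lindel\"of principle yields the uniform estimate
\begin{equation}\label{halfplane}
|\phi(s,Y)|\leq M|s|^Ne^{M_1\Re s}\qquad(\Re s\geq\epsilon,\ Y\text{ real}).
\end{equation}

\medskip\noindent\emph{Step 4: the limit of $\phi$.} Let $s\in[\epsilon,2\epsilon]$, so that $|s\lambda^0|<\delta$. Let $Y$ be real and satisfy the sign condition of Step 3. By \eqref{fbound}, \eqref{flimit} and dominated convergence, replacing $f$ by $f_\infty$ in \eqref{transfer} causes an error which tends to $0$. In \eqref{symbol}, only the terms with $\kappa$ in the span of $I_i$ survive in the limit. By \eqref{recursion}, their coefficients are the Harish-Chandra coefficients of $R_i$. The function
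\[
b^i(\lambda)=\prod_{\alpha\in R^0_+\setminus R_i}b_\alpha(\lambda_\alpha)
\]
is $W_i$-invariant. So by \eqref{HC} for $R_i$, the limit of the $i$-th bracket in \eqref{symbol}, as an operator, maps $\chi^i_\lambda$ to a function whose value at $y_i$ is $\const\,b^i(\lambda)e^{\ip{\rho_i}{y_i}}F^i_\lambda(y_i)$. This is immediate for regular $\lambda$, and it extends to all $\lambda$ in the tube by the maximum principle, as does the convergence. Hence $\phi(s,Y)$ converges to
\begin{equation}\label{philimit}
\phi_\infty(s,Y)=\const\;s^{d/2}\sum_{\Lambda\in\mathcal L}p_\Lambda(s)\,G_\Lambda(s)\prod_{i}e^{\ip{\rho_i-\rho}{y_i}}F^i_{s\lambda_i}(y_i),
\end{equation}
where
\[
G_\Lambda(s)=\frac{b^1(s\lambda_1)\,b^2(s\lambda_2)\,b^3(s\lambda_3)}{b(s\lambda^0)\,b(-s\lambda^0)}.
\]
By \eqref{strip} and Vitali's theorem in $Y$, the convergence is locally uniform on all of $\fa^3$. The function $\phi_\infty$ is meromorphic in $\Re s>0$. Now let $Y$ be constant, or more generally a convergent sequence in $\fa^3$. By \eqref{halfplane} and Vitali's theorem in $s$, the function $\phi_\infty(\cdot,\lim Y)$ is holomorphic in $\Re s>\epsilon$, and $\phi(s,Y)\to\phi_\infty(s,\lim Y)$ there.

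\medskip\noindent\emph{Step 5: the sign of the limit.} For fixed $s>0$ we have $p_\Lambda(s)>0$. The functions $\prod_iF^i_{s\lambda_i}(y_i)$, $\Lambda\in\mathcal L$, are linearly independent, being joint eigenfunctions with distinct eigenvalues. Considering the most singular Laurent coefficient in \eqref{philimit}, we see that no $G_\Lambda$ has a pole on $(\epsilon,\infty)$. There is none on $(0,\epsilon]$ either, by the choice of $\delta$. This conclusion holds for \emph{every} multiplicity satisfying \eqref{assumption}, with the same set $\mathcal L$.

Fix $\Lambda\in\mathcal L$ and collect equal factors:
\[
G_\Lambda(s)=\const\prod_{o,a}b_o(as)^{e(o,a)}.
\]
Here $o$ runs over the $W$-orbits in $R^0$ and $a$ over a finite set of real numbers. The integers $e(o,a)$ do not depend on $k$. We claim that $e(o,a)=0$ for $a<0$. To see this, take an auxiliary multiplicity which vanishes on the divisible roots, and whose values $k_o>0$ are algebraically independent over the field generated by the numbers $a$. Then $b_o(z)=\Gamma(1+z)/\Gamma(k_o+z)$. Let $a<0$. At $s=k_o/|a|$, the factor $b_o(as)$ vanishes and no other factor has a zero or a pole. So $e(o,a)\geq0$ for all $o$ and all $a<0$. At $s=1/|a|$, the factor $b_o(as)$ has a pole and no factor vanishes. So $e(o,a)=0$, as claimed.

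We return to the given multiplicity. Since $b_o>0$ on $[0,\infty)$, it follows that $G_\Lambda(s)>0$ for all $s>0$. As $F^i_\lambda>0$ for real $\lambda$, the limit of $\phi(1,Y^*)$ is positive and finite. By \eqref{flimit} and \eqref{chi}, so is the limit of $f(1,Y^*+X_0)$. Their quotient gives \eqref{twosided}. Finally
\[
\frac{K_{t/s}(X)}{K_t(X)}=e^{-(s-1)D^2/4t}\,\frac{\phi(s,Y^*)}{\phi(1,Y^*)},
\]
and $D^2-D(X)^2=O(t)$. So \eqref{earlier} follows from \eqref{halfplane}.
\end{proof}

\section{Positive convolution structures on the Weyl chamber}\label{convolution}

Theorem \ref{compare} shows that at a large time $t$, the kernel $K_t$ can fail to be positive only at points whose distance $D(X)$ is much larger than $t$. At such points it is negligible in comparison with later times. We therefore average over $t$.

\begin{lemma}\label{transform}
Let $x,y\in C$, $t\geq1$ and $B>0$. Then
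\[
\int_C|K_t(x,y,\bar z)|\,e^{B|z|}d\omega(z)\leq M(x,y,B)\,e^{M(B)t},
\]
and for all $\lambda\in\fa_{\mathbb C}$,
\[
\int_CF_\lambda(z)K_t(x,y,\bar z)\,d\omega(z)=e^{t\ip\lambda\lambda}F_\lambda(x)F_\lambda(y).
\]
\end{lemma}

\begin{proof}
Use a fixed radial partition of unity to write the Gaussian $(4\pi t)^{-n/2}e^{-|\cdot|^2/4t}$ as $\sum_{j\geq0}\varphi_j$, with $\varphi_j$ supported where $j-1\leq|\cdot|\leq j+1$. Put $f_j(z)=\mathcal T_{(x,y,\bar z)}(\varphi_j)$. By the Paley-Wiener theorem and \eqref{inversion}, $\int_Cf_jF_\lambda\,d\omega=\widehat\varphi_j(\lambda)F_\lambda(x)F_\lambda(y)$. By Theorem \ref{Horn}, $f_j$ vanishes for $|z|>|x|+|y|+j+1$. By \eqref{Fbound}, $|f_j|\leq M(1+j)^Ne^{-(j-1)^2/4t}$. The density of $\omega$ grows at most exponentially, so both claims follow by summation over $j$.
\end{proof}

\begin{theorem}\label{main}
There are $t_0\geq1$ and a positive function $\vartheta$ on $[t_0,\infty)$, decaying faster than any exponential, such that the entire function
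\[
m(\lambda)=\int_{t_0}^\infty e^{t\ip\lambda\lambda}\vartheta(t)\,dt
\]
has the following properties.
\begin{enumerate}
\item[\rm(1)] $m(\rho)=1$, and the continuous kernel
\[
\mathcal K(x,y,z)=\int_{i\fa}m(\lambda)F_\lambda(x)F_\lambda(y)F_{-\lambda}(z)\,d\nu(\lambda)
\]
is strictly positive on $C^3$.
\item[\rm(2)] The measures $\delta_x\circ\delta_y=\mathcal K(x,y,z)\,d\omega(z)$ are probability measures with all exponential moments.
\item[\rm(3)] The functions $\psi_\lambda=m(\lambda)F_\lambda$ satisfy the product formula \eqref{intro} for all $x,y\in C$ and all $\lambda\in\fa_{\mathbb C}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r>0$, let $\epsilon(r)$ be the supremum of $1/r$ and of the quotients $t/D(X)$ over all $t\geq1$ and $X\in C^3$ with $D(X)\geq r$ and $K_t(X)\leq0$. This function is non-increasing. By \eqref{twosided}, $\epsilon(r)\leq\max(M_A/r,1/A)$ for every $A$. Hence $\epsilon(r)\to0$ as $r\to\infty$. We put
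\[
\vartheta(t)=\exp\bigl(-t/\sqrt{\epsilon(t/2)}\bigr),
\]
which decays faster than any exponential. We show that for $t_0$ large enough,
\begin{equation}\label{positive}
\int_{t_0}^\infty K_t(X)\vartheta(t)\,dt>0\qquad\text{for all }X\in C^3.
\end{equation}

Let $M$ be the constant of Theorem \ref{compare} for $A=1$. Take $t_0\geq32M$ with $\epsilon(t_0)\leq\frac14$. Write $D=D(X)$. If $D\leq t_0$, the integrand is positive. So assume $D>t_0$, and write $\epsilon=\epsilon(D)$. The function $t\mapsto K_t(X)$ is positive on $[D,2D]$. Let $t'$ be a point of this interval at which it is minimal. The interval contributes at least
\[
D\,e^{-2D/\sqrt\epsilon}\,K_{t'}(X)
\]
to \eqref{positive}. On the other hand, suppose that $t\geq t_0$ and $K_t(X)\leq0$. Then $t\leq\epsilon D$, so $s=t'/t\geq1/\epsilon\geq4$. By \eqref{earlier},
\[
|K_t(X)|\leq Me^{Ms-(s-1)D/8}K_{t'}(X)\leq Me^{-D/(16\epsilon)}K_{t'}(X).
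\]
The set of these $t$ has measure less than $D$, and $\vartheta\leq1$. Since $Me^{-D/(16\epsilon)}<e^{-2D/\sqrt\epsilon}$ for all sufficiently large $D$, \eqref{positive} holds once $t_0$ is large.

We now multiply $\vartheta$ by a positive constant to achieve $m(\rho)=1$. Then
\[
\mathcal K(x,y,z)=\int_{t_0}^\infty K_t(x,y,\bar z)\vartheta(t)\,dt,
\]
which proves (1). By Lemma \ref{transform} and Fubini's theorem, $\delta_x\circ\delta_y$ has all exponential moments, and
\[
\int_CF_\lambda\,d(\delta_x\circ\delta_y)=m(\lambda)F_\lambda(x)F_\lambda(y)\qquad(\lambda\in\fa_{\mathbb C}).
\]
For $\lambda=\rho$ this is (2), and multiplication by $m(\lambda)$ gives (3).
\end{proof}

The probability measure $\sigma=\delta_0\circ\delta_0$ satisfies $\int F_\lambda\,d\sigma=m(\lambda)$. So the last identity says that $\delta_x\circ\delta_y=\delta_x*\delta_y*\sigma$. We extend $\circ$ to the space $M_b(C)$ of bounded measures by integration. For functions we put
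\[
(f\circ g)(z)=\int_C\int_Cf(x)g(y)\mathcal K(x,y,z)\,d\omega(x)\,d\omega(y).
\]

\begin{corollary}
\begin{enumerate}
\item[\rm(1)] $(M_b(C),\circ)$ is a commutative Banach-$*$-algebra, with the involution induced by $x\mapsto\bar x$. The convolution preserves probability measures, and $\mu\mapsto(\int\psi_\lambda\,d\mu)_{\lambda\in i\fa}$ is an injective homomorphism.
\item[\rm(2)] $\omega$ is a Haar measure: $\int_C(\delta_x\circ\delta_y)(f)\,d\omega(y)=\int_Cf\,d\omega$ for all $x\in C$ and $f\in L^1(\omega)$.
\item[\rm(3)] If $1\leq p,q,r\leq\infty$ and $\frac1p+\frac1q=1+\frac1r$, then $\|f\circ g\|_r\leq\|f\|_p\|g\|_q$, the norms being taken with respect to $\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map in (1) is multiplicative by \eqref{intro}. It is injective by \eqref{inversion}, as $m>0$ on $i\fa$. This implies commutativity and associativity. The kernel $\mathcal K(x,y,\bar z)$ is symmetric in $x,y,z$, and it is unchanged when all three arguments are barred. The latter gives the involution. Since $\omega$ is invariant under $x\mapsto\bar x$, the symmetry shows that $\mathcal K$ has integral $1$ in each of its variables. This proves (2). It also proves (3) for $(p,q,r)=(1,1,1)$, $(1,\infty,\infty)$ and $(\infty,1,\infty)$. The other cases follow by bilinear interpolation.
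\end{proof}

\begin{remark}
Suppose that \eqref{intro} is required only on a given tube $|\Re\lambda|\leq B$ with $B\geq|\rho|$; such a tube contains the parameters of all bounded $F_\lambda$. Then the same proof works with $\vartheta(t)=e^{-at}$, for $a$ large and $t_0=t_0(a)$. In this case the normalizing factor is explicit:
\[
m(\lambda)=\const\;\frac{e^{t_0\ip\lambda\lambda}}{a-\ip\lambda\lambda}.
\]
Our compactness argument does not give a numerical value for $t_0$.
\end{remark}

\begin{remark}\label{degenerate}
The product formula \eqref{intro} holds for every $k\geq0$, without \eqref{assumption}. By taking products we may assume that $R$ is irreducible. For $k=0$ one can take $m=1$. For $k\neq0$, the roots with $k_\alpha>0$ form a $W$-stable root system $R'$ which spans $\fa$ and satisfies \eqref{assumption}. It has the same Cherednik operators as $R$. So its hypergeometric functions $F'_\lambda$ satisfy
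\[
F_\lambda(x)=|W|^{-1}\sum_{w\in W}F'_\lambda(wx)=|W|^{-1}\sum_{w\in W}F'_{w\lambda}(x).
\]
The function $m$ of $R'$ is radial. Averaging the product formula for $R'$ over $W$ in $x$, $y$ and $\lambda$ therefore gives \eqref{intro} for $R$.
\end{remark}

\end{document}
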